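\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{glue}{Gluing Lemma}
\newcommand{\st}[1]{\xrightarrow{#1}}

\title{Two regular vertices suffice:\\ Degree sequences of triangulations and quadrangulations of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a list of integers $d_i\ge3$ with average $6$, at least two of which equal $6$. We show that it is the degree sequence of a triangulation of the torus unless it is $5,6,\dots,6,7$, or it is $3,6,\dots,6,9$ and has odd length. The number two is optimal. For quadrangulations with at least two vertices of degree $4$, the only exception is $3,4,\dots,4,5$. The maps are built by gluing hyperbolic pairs of pants, one for each vertex.
\end{abstract}

\section{Introduction}

Euler's formula forces the vertex degrees of a triangulated torus to have average $6$. We call vertices of degree $6$ \emph{regular} and the others \emph{exceptional}, and we write $d^k$ for $k$ entries equal to $d$. Not every list with the right average occurs. Jendrol' and Jucovi\v c \cite{JJ} ruled out $5,6^k,7$, and Izmestiev, Kusner, Rote, Springborn and Sullivan \cite{IKRSS} explained this by their Holonomy Theorem.

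Any other choice of exceptional degrees occurs together with \emph{some} number of regular vertices \cite{JJ}. We ask for \emph{which} numbers it occurs, and answer this for every number other than $0$ and $1$.

\begin{thm}\label{tri}
Let $d_1,\dots,d_V\ge3$ be integers with average $6$, at least two of which equal $6$. They are the vertex degrees of a triangulation of the torus if and only if, up to order, the list is neither
\[
5,6^k,7\qquad\text{nor}\qquad 3,6^k,9\ \text{ with $k$ odd}.
\]
\end{thm}

There is no restriction on the number or the size of the exceptional degrees. Quadrangulations behave similarly:

\begin{thm}\label{quad}
Let $d_1,\dots,d_V\ge3$ be integers with average $4$, at least two of which equal $4$. They are the vertex degrees of a quadrangulation of the torus if and only if, up to order, the list is not $3,4^k,5$.
\end{thm}

The number two in Theorem~\ref{tri} cannot be lowered:

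\begin{thm}\label{sharp}
The torus has no triangulation with degrees $5^5,6,11$. If $V$ is even and not divisible by $5$, it has none with degrees $5^{V-1},V+5$.
\end{thm}

For the existence proofs we regard the faces as ideal hyperbolic polygons. A torus with $V$ cusps is a ring of $V$ pairs of pants, and such a ring can be specified by a closed path in a graph of conjugacy classes of matrices (Section~\ref{sec:pants}). We cut a list into minimal sublists of average $6$ and find paths for these (Section~\ref{sec:blocks}). The paths can be closed up in pairs. At most two are left over, and the regular vertices are spent on those (Section~\ref{sec:tri}). Section~\ref{sec:quad} treats quadrangulations, and Section~\ref{sec:non} contains the non-existence proofs.

We do not classify the lists with fewer than two regular entries, or with entries $1$ or $2$. Nor do we claim that the number two is optimal in Theorem~\ref{quad}.

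\section{Maps with prescribed degrees}

As in \cite{IKRSS}, a triangulation or quadrangulation is obtained by gluing the sides of triangles or quadrilaterals in pairs. Loops and multiple edges are allowed. This is essential for a uniform bound: a simplicial triangulation with exceptional degrees $3^a,3a+6$ needs at least $2a+6$ regular vertices.

The following classical theorem concerns a narrower class of maps and does not prescribe the number of regular vertices. Its non-existence part is proved for all maps in \cite[Theorems 1 and 2]{IKRSS}.

\begin{thm}[Jendrol' \& Jucovi\v c \cite{JJ}; Barnette, Jucovi\v c \& Trenkler \cite{BJT}]\label{old}
A list of exceptional degrees $d_i\ge3$ with the right average occurs in some triangulation (quadrangulation) of the torus if and only if it is not $5,7$ (respectively $3,5$).
\end{thm}

Jendrol' \cite{J} went on to study the possible numbers of regular vertices. In the language of branched covers, K\"onig, Leitner and Neftin \cite{KLN} realized families with few irregular entries in all sufficiently large degrees. They asked whether this is always possible in genus one, apart from four known families. For triangulations and quadrangulations with degrees at least $3$, Theorems~\ref{tri} and~\ref{quad} show that exactly one parity exception must be added, and that two regular vertices are already ``sufficiently many''.

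The metric side of the problem is better understood. Gendron and Tahar \cite{GT} determined the non-empty strata of primitive $k$-differentials, and Zhu \cite{Z} deduced which cone angles and holonomies are compatible with a quadrangulation. These classifications do not control the number of faces. We will use one consequence of the Holonomy Theorem.

\begin{thm}[\cite{IKRSS}]\label{hol}
If a triangulation of the torus has degrees $3,6^k,9$, then the metric in which its faces are equilateral has rotational holonomy group of order $6$.
\end{thm}

\section{Hyperbolic pairs of pants}\label{sec:pants}

Let $q\in\{3,4\}$ and $s=2\cos(\pi/q)$. Let $\Gamma<SL_2(\mathbb R)$ be generated by
\[
R=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Then $S^2=(RS)^q=-I$. The group $\Gamma$ preserves a tiling of the upper half-plane by regular ideal $q$-gons, in which the edges ending at $\infty$ are the lines $\operatorname{Re}z\in s\mathbb Z$. The description of maps by subgroups of such groups is classical \cite{JS}.

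A \emph{state} is a conjugacy class in $\Gamma$ with trace greater than $2$. For $d>0$, there is a \emph{step} $X\st dY$ between two states if they have representatives with $Y=-R^dX$. A \emph{path} is a sequence of consecutive steps. We record its labels in square brackets.

\begin{glue}
If there is a closed path $[d_1,\dots,d_V]$, then the torus has a map with $q$-gonal faces and vertex degrees $d_1,\dots,d_V$.
\end{glue}

\begin{proof}
Let $X=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$ and $Y=-R^dX$ have traces $t,t'>2$. Then $t+t'=-ds\gamma$, so $\gamma<0$. The map $X$ takes the exterior of the circle $|\gamma z+\delta|=1$ to the interior of the circle $|\gamma z-\alpha|=1$. Both have radius $1/|\gamma|$, and the center of the second lies $t/|\gamma|$ to the left of the center of the first. So they are disjoint and fit inside a vertical strip of width $ds=(t+t')/|\gamma|$.

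The part of the strip outside the circles is a fundamental domain for $\langle R^d,X\rangle$. The quotient is a sphere with one cusp and two funnels, belonging to $R^d$, $X$ and $Y$. Cut off the funnels along their closed geodesics. The remaining pair of pants has a lift lying above the axes of $X$ and $Y$. Since $X$ translates leftwards and $Y$ rightwards, it lies to the right of the oriented axis of $X$ and to the left of that of $Y$.

The pants of consecutive steps can therefore be glued by a conjugating element of $\Gamma$. A closed path gives a complete oriented hyperbolic torus with $V$ cusps and with transition maps in $\Gamma$. The tiling descends to it, and $d_i$ edges end at the $i$th cusp.
\end{proof}

To compute steps we use the notation familiar from Hirzebruch's cusp cycles \cite{H}. The \emph{cycle} $(a_1,\dots,a_m)$, read cyclically, denotes the class of $R^{a_1}S\cdots R^{a_m}S$. The relation $S^2=-I$ gives a step
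\begin{equation}\label{ins}
(\dots,x+y,\dots)\st d(\dots,x,d,y,\dots)
\end{equation}
whenever both sides are states. The relation $(RS)^q=-I$ gives
\begin{equation}\label{red}
(\dots,x,1^{q-2},y,\dots)=(\dots,x-1,y-1,\dots).
\end{equation}
If $x$ and $y$ are the same entry of the cycle, that entry drops by $2$, here and in the rules derived from \eqref{red} below.

There are two symmetries. The \emph{dual} $X^*$ is the class of $X^{-1}$, which is also the class of the transpose of $X$. If $X\st dY$, then $Y^*\st dX^*$. So every path can be \emph{reversed}.

Reading cycles backwards gives the \emph{mirror image}. It is induced by the anti-automorphism of $\Gamma$ fixing $R$ and $S$, so it takes steps to steps. Call a path \emph{free} if it meets a state equal to its own mirror image. Examples of such states are cycles of length at most two, and cycles of length three with two equal entries.

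From now on we name states only up to mirror image. \emph{The Gluing Lemma still applies to every free closed path.} Indeed, start at the symmetric state and mirror each step, if necessary, so that it begins where the previous one ended. The path then closes exactly.

\section{Paths for minimal lists}\label{sec:blocks}

Let $q=3$, and let $L$ be the transpose of $R$. Then $R^{-1}(R^aS)R=R^{a-2}L$. Hence a cycle whose entries are at least $2$, and not all $2$, is a state. Its dual is found by reversing its word in $L,R$ and exchanging the letters. From \eqref{ins} and \eqref{red} we obtain
\begin{align*}
(\dots,x,y,\dots)&\st d(\dots,x-1,d-1,y-1,\dots),\\
(\dots,x,2,y,\dots)&\st d(\dots,x-1,d-2,y-1,\dots).
\end{align*}
All steps below follow from these two rules together with \eqref{ins} and \eqref{red}. Each changes the \emph{level} $\sum(a_i-3)$ by $d-6$. We name seven families of cycles, indexed by level:
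\begin{gather*}
E_\ell=(\ell+3),\quad F_\ell=(2,\ell+4),\quad A_\ell=(3,\ell+3),\quad C_\ell=(4,\ell+2),\\
B_\ell=(2,2,\ell+5),\quad G_\ell=(2,3,\ell+4),\quad D_\ell=(2,4,\ell+3).
\end{gather*}
A path meeting one of the families $E,F,A,B,C$ is free. The following steps are available at every level at which both ends are states.
\[
\begin{array}{c|ccccccc}
\text{from}&E&F&G&A&B&C&D\\\hline
d=3&F\text{ or }G&E&E&B&&G&F\\
d=4&A&F&B&G&E&&G\\
d=5&&A&G&&F&&\\
d=6&&C&D&&A&&
\end{array}
\]
The next steps start at a fixed level, but are available for every $d$ for which the result is a state.
\[
\begin{array}{lllll}
E_0\to E,&E_1\to F,&E_2\to G,&A_0\to B,&A_1\to G,\\
F_{-1}\to E,&F_0\to F,&F_1\to A,&F_2\to C,&B_{-1}\to F,\\
G_{-2}=B_{-2}\to E,&G_{-1}\to B,&G_0\to G,&G_1\to D,&B_0\to A.
\end{array}
\]
In particular, any number of sixes can be inserted in a path at $E_0$, $F_0$ or $G_0$. These three states are self-dual, as are $A_0$ and $(3,3,3)$. We also have $E_1^*=F_{-1}$, $G_1^*=(4,2,2,3)$ and $G_2^*=(4,2,2,2,3)$, and we need the steps
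\begin{equation}\label{extra}
G_2\st8(2,5,6)\st3A_1,\qquad D_2\st6(3,4,4)\st3G_1^*.
\end{equation}

A \emph{block} is a nonempty list of integers $d\ge3$, $d\ne6$, with average $6$, no proper nonempty sublist of which has average $6$. Its entries $h>6$ are \emph{hubs}, with \emph{excess} $h-6$. A block \emph{reaches $X$ with $k$ sixes} if its entries and $k$ sixes label a path from $G_0$ to $X$. Put
\[
P_e=\{5^e,e+6\},\qquad Q_b=\{4^b,2b+6\}.
\]
The block $P_e$ reaches $G_0$ by $[e+6,5^e]$.

The blocks in the following table are \emph{special}. The table gives paths from $G_0$. In its last row, $i\ge0$ is even and $h=3i+7$.
\[
\begin{array}{l|lll}
\text{block}&\text{to }E_0&\text{to }F_0&\text{to }G_0\\\hline
\{4,8\}&[4,8]&&[8,6,4]\\
\{4,7,7\}&[7,4,6,7]&[7,4,7]&[7,7,4]\\
\{3,9\}&[9,3]&[9,6,3]&\\
\{3,5,10\}&[10,5,3]&[10,5,6,3]&[10,6,3,6,5]\\
\{3^2,8^3\}&[8,8,3,8,3]&[8,8,3,8,6,3]&[8,6,3,8,8,6,3]\\
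\{3^{i+1},8,h\}&[8,6,3,h,3^i]&[h,3^i,8,3]&[8,6,6,3,3^i,h]
\end{array}
\]
The very last path goes to $G_1^*$ by \eqref{extra} and then reverses the path $[h,3^i]$ from $G_0$ to $G_1$. The paths to $G_0$ in the last three rows are free.

\begin{lem}\label{blocks}
Consider a block that is not of the form $P_e$.
\begin{enumerate}
\item[(i)] If it is $Q_b$ with $b\equiv0,3\pmod4$, it reaches $G_0$ freely with no six, and $E_0$ with one six. Otherwise it reaches $E_0$ or $F_0$ with no six.
\item[(ii)] If it is not special, it reaches $G_0$ freely with at most one six.
\end{enumerate}
\end{lem}

\begin{proof}
Let the block contain $a$ threes, $b$ fours and $c$ fives. We often use the following ending.
\begin{itemize}
\item[$(*)$] From $E_{3n}$ or $F_{3n}$, $n$ threes lead to $E_0$ or $F_0$. If $n\ge1$, then $n$ threes and at most one six lead to $G_0$.
\end{itemize}
To see this, alternate between $E$ and $F$. For the second claim, finish with $E_3\st3G_0$ or with $F_3\st6C_3\st3G_0$.

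\medskip\noindent\emph{One hub $h$.} For $Q_b$, take $[h,4^b]$ if $b$ is even and $[4,h,4^{b-1}]$ if $b$ is odd. This path is free. It ends at $E_0$ for $b\equiv1,2$ and at $G_0$ for $b\equiv0,3\pmod 4$. In the latter two cases, $[h,4,6,4^{b-1}]$ and $[h,6,4^b]$, respectively, end at $E_0$. The other cases of (i) are:
\[
\begin{array}{ll}
a\ge2:&[h,5^c,3,3,4^b,3^{a-2}]\\
a\le1,\ b\ge1,\ c\ge1:&[h,5^{c-1},4,5,4^{b-1},3^a]\\
a=1,\ b\ge1,\ c=0:&[4,h,3,4^{b-1}]\\
a=1,\ b=0:&[h,5^c,3].
\end{array}
\]
For $j\equiv0,1,2\pmod4$, let $w_j$ be $[4^j]$, $[6,4^j]$, $[4,6,4^{j-1}]$, respectively. It leads from the family $G$ to itself and is free if $j\ge2$. The paths for (ii) are:
\[
\begin{array}{ll}
a\ge3:&[h,5^c,3,3,4^b]\text{, then }(*)\\
a=2,\ b=0:&[h,5^c,3,3]\\
a=2,\ b\ge1:&[4,h,3,4^{b-1},6,3,5^c]\\
a=1,\ b\ge1,\ c\ge1:&[h,5^{c-1},4,5,4^{b-1},6,3]\\
a=1,\ b\ge1,\ c=0:&[h,3,4,4,w_{b-2}]\text{ if }4\mid b\text{, else }[4,h,3,w_{b-1}]\\
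a=1,\ b=0,\ c\ge2:&[5,5,h,3,5^{c-2}]\\
a=0,\ b\ge1,\ c\ge2:&[h,5^{c-2},4,5,4^{b-1},6,5]\\
a=0,\ b\ge2,\ c\le1:&[4,h,4^{b-1},5^c]\text{ if }4\mid b+1\text{, else }[h,5^c,w_b]\\
a=0,\ b=c=1:&[9,4,6,5].
\end{array}
\]
This leaves only $P_e$, $\{4,8\}$, $\{3,9\}$ and $\{3,5,10\}$.

\medskip\noindent\emph{Several hubs.} Let $N=3a+2b+c$. By minimality, the total excess of a proper nonempty set of hubs is not a subset sum of the list $3^a,2^b,1^c$. If $c\ge2$, or if $c=1$ and $b\ge1$, every integer from $0$ to $N$ is such a sum, so these cases do not occur. In the other cases the missing sums determine the hubs:
\[
\begin{array}{lll}
&\text{missing sums}&\text{excesses of the hubs}\\\hline
c=0,\ a\ge1,\ b\ge2&1,\ N-1&1,\ N-1\\
c=0,\ a\ge1,\ b=1&1\bmod3&1,1\bmod3\\
c=0,\ a=0&1\bmod2&1,1\bmod2\\
c=1,\ b=0&2\bmod3&2,2\bmod3\\
c=0,\ b=0&1,2\bmod3&1,2\ \text{ or }\ 1,1,1\ \text{ or }\ 2,2,2\bmod3.
\end{array}
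\]

An \emph{opening} is one of the following paths from $G_0$ to $E_1$ or $G_1$. For a hub $h$ of excess $3i+1$ take $[h,3^i]$, and for excess $3i+2$ take $[h,5,3^i]$. These end at $E_1$ for odd $i$ and at $G_1$ for even $i$. When $a=0$ and $h$ has excess $2i+1$, take $[h,4^i]$ for even $i$ and $[4,h,4^{i-1}]$ for odd $i$. From $E_1$ or $G_1$, a further hub $h'$ leads to the family $F$:
\begin{equation}\label{toF}
E_1\st{h'}F,\qquad G_1\st{h'}D\st3F,\qquad G_1\st4B_{-1}\st{h'}F.
\end{equation}

\emph{Case 1: $a,b\ge1$.} Open with the smaller hub, using threes. At least one three remains. Pass to $F$ by the first or third path in \eqref{toF}, spend the remaining fours there, and apply $(*)$.

\emph{Case 2: $a=0$.} An opening, followed by \eqref{toF} and the remaining fours, ends at $F_0$. For (ii), take openings for both hubs. Together they use $b-1$ fours. Join one to the reverse of the other by
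\[
E_1\st4E_1^*,\qquad G_1\st4G_1^*\qquad\text{or}\qquad E_1\st6F_1\st4G_1^*.
\]
The result is free unless both hubs equal $7$, in which case the block is special.

\emph{Case 3: $b=0$, two hubs.} Write the excesses as $3i+1+c$ and $3j+2$, with $i\le j$ if $c=1$. An opening with the first hub and \eqref{toF} lead to $F_{3j+3}$ for odd $i$ and to $F_{3j}$ for even $i$. Now $(*)$ gives (i). It gives (ii) unless $j=0$ and $i$ is even. Then the block is special or is $\{3,5,8,8\}$, for which we take $[8,8,3,5]$.

\emph{Case 4: three hubs, of excesses $3i+1\le3j+1\le3n+1$.} An opening with the first hub, \eqref{toF} with the second, and pairs of threes lead to $F_{-1}$ or $F_2$. From $F_{-1}$ the third hub leads to $E_{3n}$. If $n=0$, we are in this situation. From $F_2$ the third hub and two threes lead through $C$ and $G$ to $E_{3n-3}$. So $(*)$ gives (i), and gives (ii) unless $(i,j,n)$ is $(0,0,0)$ or $(0,1,1)$. In the first case take $[7,7,6,3,7]$, using \eqref{extra}. In the second take
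\[
G_0\st7G_1\st{10}D_5\st6(3,4,7)\st3(3,3,2,6)\st3F_{-1}\st{10}E_3\st3G_0.
\]

\emph{Case 5: three hubs, of excesses $2\bmod3$.} If they are $8$, $8$ and $h=3n+8$, then $[8,8,3,h,3]$ leads to $E_{3n}$. We apply $(*)$, noting that the block is special for $n=0$. Otherwise two hubs exceed $8$, and we use them first and last. The first hub, followed by threes, leads to $E_2$ or $F_2$. The second hub, followed by a three in the case of $F_2$, leads to the family $G$. Further threes lead to $E_1$ or $G_1$. The last hub, of excess $3n+2$ with $n\ge1$, then leads by \eqref{toF} to $F_{3n+3}$ or $F_{3n}$, and $(*)$ applies.
\end{proof}

\section{Proof of existence in Theorem~\ref{tri}}\label{sec:tri}

Let the list have $k\ge2$ sixes and belong to neither excluded family. If all its entries are sixes, repeat $E_0\st6E_0$. Otherwise divide the exceptional entries into as many blocks as possible. It suffices to find a free closed path through $E_0$, $F_0$ or $G_0$ that uses these entries and at most two sixes, since the other sixes can then be inserted.

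Give each block a \emph{type} $E$, $F$ or $G$, according to a state $E_0$, $F_0$ or $G_0$ that it reaches with no six. Type $G$ is given only to $P_e$ and to $Q_b$ with $b\equiv0,3\pmod4$. A special block gets the type of its six-free path to $E_0$ or $F_0$ in the table. The remaining blocks get type $E$ or $F$ by Lemma~\ref{blocks}(i).

A block of type $G$ gives a closed path at $G_0$. Two blocks of type $E$, or two of type $F$, give a free closed path at $G_0$ once one of their paths is reversed. Pair off these blocks until at most one of each type is \emph{left over}. If possible, do this so that $\{3,9\}$ is not left over. In what follows, blocks that are not mentioned keep their closed paths, and all closed paths are concatenated at $G_0$.

\medskip\noindent\emph{Two blocks are left over.} If one of them is special and differs from $\{4,8\}$, it reaches the endpoint of the other with one six, and we pair them. Otherwise each reaches $G_0$ with at most one six, and the one of type $F$ does so freely.

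\medskip\noindent\emph{Only $\{3,9\}$ is left over.} Then every block of type $E$ equals $\{3,9\}$. Besides its paths in the table, this block gives $E_0\st9E_3\st3F_0$. One of the following cases applies.
\begin{enumerate}
\item There are three copies of $\{3,9\}$. They lead from $G_0$ through $E_0$ and $F_0$ back to $G_0$, with one six.
\item There is a pair $Y,Y'$ of type $F$. If $Y$ is special, it reaches $E_0$ with one six, then $\{3,9\}$ leads on to $F_0$, and $Y'$ leads back. Otherwise $Y$ reaches $G_0$ with at most one six, and we pair $Y'$ with $[9,6,3]$.
\item There is a block $Q_b$ of type $G$. It reaches $E_0$ with one six, and we pair it with $[9,3]$.
\item There is a block $P_e$ with $e\le3$. It reaches $F_0$ by $[5,6,7]$, $[5,8,5]$ or $[5,5,9,5]$, and we pair it with $[9,6,3]$.
\item There is a block $P_e$ with $e\ge4$. Regroup it with $\{3,9\}$ into $P_3$ and $\{3,5^{e-3},e+6\}$. The latter reaches $G_0$ freely with at most two sixes.
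\item There is no other block. Then $k$ is even. Combine $B_0\st9A_3\st3B_0$ with $k/2$ copies of $B_0\st6A_0\st6B_0$.
\end{enumerate}

\noindent\emph{At most one block is left over, and it is not $\{3,9\}$.} Such a block reaches $G_0$ with at most two sixes, so we have a closed path. It is free, except possibly when all blocks are of the form $P_e$, apart from at most one that is $\{4,8\}$ or $\{4,7,7\}$. We treat these lists directly.
\begin{enumerate}
\item The block $\{4,7,7\}$ is present. If it is alone, use $[7,4,7]$ from $E_0$ to $E_0$. If there is a $P_1$, pair the paths $[7,4,7]$ and $[5,6,7]$ from $G_0$ to $F_0$. A block $P_e$ with $e\ge2$ cannot occur, since regrouping would give the three blocks $P_1$, $P_1$, $\{4,5^{e-2},e+6\}$.
\item The block $\{4,8\}$ is present. If it is alone, use $[8,4]$ from $F_0$ to $F_0$. If there is a $P_1$, pair $[8,4,6]$ and $[5,7,6]$, which both reach $A_0$. If there is a $P_2$, pair $[4,8]$ and $[5,5,8]$, which both reach $E_0$. If there is a $P_e$ with $e\ge3$, regroup into $P_2$ and $\{4,5^{e-2},e+6\}$ and apply Lemma~\ref{blocks}(ii).
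\item All blocks are of the form $P_e$, and there are at least two. Each reaches $(3,3,3)$ through $G_1$ and $D_1$, by $[e+6,5^{e-1},6,5]$. Pair two of them in this way.
\item The only block is $P_e$, so $e\ge2$. For $e=2$ take $[5,6,8,6,5]$, and for $e=3$ take $[5,6,9,5,5]$. For $e\ge4$ consider
\[
G_2\st6D_2\st5(3,3,4)\st5J=(3,2,4,3).
\]
The state $J$ is self-dual, and $J\st6J$. Follow this path, then $k-2$ sixes, then its reverse, arriving at $G_2^*$. Finally $G_2^*\st{e+6}G_{e-2}$, and $e-4$ fives return to $G_2$. This closed path is free because it meets $(3,3,4)$.
\end{enumerate}
In every case the Gluing Lemma yields the required triangulation. \qed

\section{Proof of Theorem~\ref{quad}}\label{sec:quad}

The list $3,4^k,5$ is excluded by Theorem~\ref{old}. For existence let $q=4$. Rules \eqref{ins} and \eqref{red} now give
\[
(\dots,x,1,y,\dots)\st d(\dots,x-1,d-1,y-1,\dots).
\]
Let $L$ be the transpose of $R$, and let $M=RSR=\left(\begin{smallmatrix}s&1\\1&s\end{smallmatrix}\right)$. After conjugation by $R$, an entry $a\ge2$ together with a following $1$ contributes $R^{a-2}L$. An entry $a\ge2$ not followed by $1$ contributes $R^{a-2}M$. Any positive word in $L,M,R$ containing $M$ has trace at least $2\sqrt2$, so all cycles below are states. In this section put
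\[
G_\ell=(2,\ell+3,1),\qquad K=(2,2,2),\qquad J=(3,2,2,2,1).
\]
Their words are $MR^{\ell+1}L$, $M^3$ and $RM^3L$. Transposition shows that $G_0$, $K$ and $J$ are self-dual, that $G_1^*=(3,1,2,1,2)$, and that $G_2^*=(3,1,2,1,2,1,2)$. We have the steps
\[
G_\ell^*\st{e+4}G_{e-\ell}\quad(\ell=0,1,2;\ e\ge\ell),\qquad G_\ell\st3G_{\ell-1}\quad(\ell\ge1),\qquad J\st4J,
\]
and three free paths
\begin{align*}
u&:\ G_1\st4(1,3,3)\st3K,\\
v&:\ G_1\st4(1,3,3)\st4(2,2,3)\st3J,\\
w&:\ G_2\st4(1,3,4)\st3(2,2,3)\st3J.
\end{align*}
Write $\bar u,\bar v,\bar w$ for their reverses. Additional fours can be inserted at $G_0$ or $J$.

Let the list have $k\ge2$ fours. Its other entries split into blocks $\{3^e,e+4\}$, each of which gives a closed path $[e+4,3^e]$ at $G_0$. If there are at least two blocks, lead two of them to $K$ by $[e+4,3^{e-1},u]$ and pair them. This uses two fours and makes the whole path free.

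Suppose there is one block, or none ($e=0$). If $e$ is even, $[e+4,3^e]$ closes exactly. Indeed, the step from $G_0$ labelled $e+4$ keeps the displayed cyclic order, as do inserted fours, while each three reverses it. If $e\ge5$ is odd, take the closed path $[\bar w,e+4,3^{e-4},w]$ at $J$. If $e=3$, take $[\bar u,7,3,u]$ at $K$ when $k=2$, and $[\bar v,7,w]$ at $J$ when $k\ge3$. \qed

\section{Non-existence: the rest of Theorem~\ref{tri}, and Theorem~\ref{sharp}}\label{sec:non}

The list $5,6^k,7$ is excluded by Theorem~\ref{old}. For $3,6^k,9$ we use the known device of rolling a Platonic solid over a triangulation; see \cite{I} and the references there.

\begin{proof}[Proof that $3,6^k,9$ requires $k$ to be even]
Roll a tetrahedron from face to face. All degrees are divisible by $3$, so this defines a homomorphism from the fundamental group $\mathbb Z^2$ to the rotation group of the tetrahedron. The three pairs of opposite edges of the tetrahedron correspond to the three edge directions of the equilateral metric. By Theorem~\ref{hol}, some loop permutes these directions cyclically. So the image is abelian and contains an element of order $3$. It is therefore generated by that element, and fixes a vertex of the tetrahedron.

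Color black the vertices of the torus that this vertex touches. Each face has at most one black corner. Across the side opposite a black corner lies a face with none. Across each side of a face with none lies a black corner. Thus exactly a quarter of the $2V$ faces have no black corner, and $V=k+2$ is even.
\end{proof}

This completes the proof of Theorem~\ref{tri}.

\begin{proof}[Proof of Theorem~\ref{sharp} for $5^5,6,11$]
Suppose such a triangulation exists, and let $h$ be its vertex of degree $11$. An \emph{$n$-gon} will mean a disk made of faces, with $n$ boundary edges, whose interior is embedded and avoids $h$. Suppose it has $p$ interior vertices, of total degree $\sigma$, with $m$ edges among them. It has $3p+n-3$ interior edges, so
\begin{equation}\label{count}
m\ge\sigma-3p-n+3.
\end{equation}

We claim that $p=0$ whenever $n\le4$. Since there are $2p+n-2$ faces, this also excludes $1$-gons and $2$-gons. In a counterexample with the fewest faces, the interior vertices span a simple graph. If $p\le5$, each of them has an edge to the boundary. The graph is then outerplanar, so $m\le2p-2$, while \eqref{count} gives $m\ge2p-1$. If $p=6$, then \eqref{count} gives $m\ge12$, so the graph is maximal planar. Its three inner vertices have degree at least $5$ in it, which produces a $K_{3,3}$. This proves the claim. In particular, no loop at $h$ is contractible.

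\emph{There are at least two loops at $h$.} If two of them cross, cutting along them gives a $4$-gon containing six vertices. If they do not cross, they bound a $2$-gon. Both are impossible.

\emph{There is exactly one loop at $h$.} Cut along it to get an annulus with boundary vertices $h_1,h_2$. Nine edges join these to the six other vertices. By the claim, two edges from $h_i$ with a common endpoint must be sides of the face on the loop. So there are at least seven adjacent pairs $(h_i,z)$, and some vertex $z$ is adjacent to both $h_1$ and $h_2$.

Cutting along $h_1zh_2$ gives a $6$-gon with five interior vertices and with $z$ at two opposite corners. The interior graph is simple and outerplanar, so $m\le7$, while \eqref{count} gives $m\ge\sigma-18\ge7$. Hence $z$ has degree $6$, the interior graph is a triangulated pentagon, and no interior edge joins two boundary corners. The vertices of the pentagon send $1,3,2,2,3$ edges to the boundary, in cyclic order. This determines the surrounding ring of faces, and the corners of the $6$-gon contain $4,2,3,3,3,2$ faces. Opposite corners add up to $7$, $5$ and $5$, so $z$ cannot have degree $6$.

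\emph{There is no loop at $h$.} A loop has at least three face corners on each side: one corner is impossible, and two would force a vertex of degree $1$. So a loop could only be at the vertex $y$ of degree $6$, with three corners on each side. On either side we would see faces $yyz$ and $yzz$. Then $z$ has a loop, so $z=y$ and all edges at $y$ are loops, which is absurd. Thus there are no loops at all, and $h$ lies in $11$ of the $14$ faces.

A vertex of degree $d$ with $j$ edges to $h$ occupies $d-2j$ of the nine corners of the other three faces. So each vertex of degree $5$ occupies one or three of them, and $y$ occupies none or two. Some vertex of degree $5$ must occupy three. The three faces are consecutive around it, so two distinct neighbors of it occupy at least two corners each. The total is then at least $5+2+2+2>9$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp} for $5^{V-1},V+5$]
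Such a triangulation corresponds to a subgroup of index $6V$ in $PSL_2(\mathbb Z)$. It is generated by matrices $X,Y,U_1^{d_1},\dots,U_V^{d_V}$, with each $U_i$ conjugate to $R$ and
\[
XYX^{-1}Y^{-1}\,U_1^{d_1}\cdots U_V^{d_V}=\pm I.
\]
The abelianization $SL_2(\mathbb Z)\to\mathbb Z/12$ sends $R$ to $1$ and $-I$ to $6$. Since $\sum d_i=6V$ and $V$ is even, the sign is $+$.

Let $d_V=V+5$ and reduce modulo $5$. The commutator becomes $U_V^{-d_V}$, which has trace $2$ and is not the identity. Two matrices in $SL_2$ whose commutator has trace $2$ share an eigenvector over the algebraic closure. Here it must span the unique eigenline of $U_V$, which is defined over $\mathbb F_5$. So, after conjugation, both our subgroup and $U_V$ lie in $\Gamma_0(5)$, which has index $6$. The torus therefore covers the modular curve $X_0(5)$ with degree $V$, and with local degree $V+5$ at the last vertex. This is impossible.
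\end{proof}

\begin{thebibliography}{99}
\bibitem{BJT} D.~Barnette, E.~Jucovi\v c, M.~Trenkler, Toroidal maps with prescribed types of vertices and faces, \emph{Mathematika} 18 (1971), 82--90.
\bibitem{GT} Q.~Gendron, G.~Tahar, $k$-diff\'erentielles \`a singularit\'es prescrites, arXiv preprint.
\bibitem{H} F.~Hirzebruch, Hilbert modular surfaces, \emph{Enseign. Math.} 19 (1973), 183--281.
\bibitem{I} I.~Izmestiev, Color or cover, arXiv:1503.00605.
\bibitem{IKRSS} I.~Izmestiev, R.~B.~Kusner, G.~Rote, B.~Springborn, J.~M.~Sullivan, There is no triangulation of the torus with vertex degrees $5,6,\dots,6,7$ and related results, \emph{Geom. Dedicata} 166 (2013), 15--29.
\bibitem{J} S.~Jendrol', On face vectors of trivalent maps, \emph{Math. Slovaca} 36 (1986), 367--386.
\bibitem{JJ} S.~Jendrol', E.~Jucovi\v c, On the toroidal analogue of Eberhard's theorem, \emph{Proc. London Math. Soc.} 25 (1972), 385--398.
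\bibitem{JS} G.~A.~Jones, D.~Singerman, Theory of maps on orientable surfaces, \emph{Proc. London Math. Soc.} 37 (1978), 273--307.
\bibitem{KLN} J.~K\"onig, A.~Leitner, D.~Neftin, Almost-regular dessins d'enfant on a torus and sphere, arXiv:1709.06869.
\bibitem{Z} L.~Zhu, Which holonomy signatures are realizable? A complete answer for closed surfaces, arXiv:2608.01444.
\end{thebibliography}

\end{document}
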